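\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{construction}{Construction}

\newcommand{\M}{\mathsf{M}}
\newcommand{\STr}{\mathsf{STr}}
\newcommand{\BT}{\mathsf{BT}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\ed}{\mathtt{e}}
\newcommand{\coll}{\operatorname{coll}}
\newcommand{\zip}{\operatorname{zip}}
\newcommand{\cl}{\operatorname{cl}}

\title{\bf\textsc{Growing uniform planar maps\\ by cancelling letters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

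\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Caraceni and Stauffer, according to which uniform $2p$-angulations of the sphere can be grown one face at a time and uniform simple triangulations two adjacent faces at a time. In both cases the map is built from a forest by cancelling letters in a contour word. The cancellations commute, and carrying them out in a suitable order shows that a new node of the forest amounts to one new face, or one new pair of faces. For $2p$-angulations we assume only the classical count of $d$-ary forests. For triangulations we also use the bijection of Poulalhon and Schaeffer.
\end{abstract}

\section{Introduction}

Tutte's formulas for the number of planar maps \cite{Tut63} are now understood through bijections with decorated trees, and these bijections make it easy to sample a uniform map of any given size. It is less clear how to pass from one size to the next: can a uniform map be turned into a larger uniform map by a small local change?

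For $d$-ary trees, Luczak and Winkler \cite{LW04} showed that adding a suitably chosen leaf is enough, a result later extended by Fleurat \cite{Fle24}. For quadrangulations, Bettinelli \cite{Bet14} gave a procedure that cuts and reglues the map along a path, and so is not local. Addario-Berry \cite{AB14} obtained a local procedure for irreducible quadrangulations of the hexagon by carrying the Luczak--Winkler process through a bijection. With the same general strategy, Caraceni and Stauffer \cite{CS23} proved the following two results. A \emph{growth scheme} (Definition~\ref{def:scheme}) amounts to a coupling of uniform maps of consecutive sizes in which the smaller map is obtained from the larger by collapsing one face or, for triangulations, two adjacent faces.

\begin{theorem}\label{thm:even}
Let $p\geq2$. Rooted $2p$-angulations of the sphere admit a growth scheme.
\end{theorem}

\begin{theorem}\label{thm:tri}
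Rooted simple triangulations of the sphere admit a growth scheme.
\end{theorem}

The proofs in \cite{CS23} take the Luczak--Winkler theorem as an input. Theorem~\ref{thm:even} is deduced from it through the labelled mobiles of \cite{BDG04}. Theorem~\ref{thm:tri} uses the bijection of \cite{PS06}, a three-case analysis of the effect of a new node on that bijection, and a max-flow-min-cut argument to decide which of two $4$-ary trees should grow.

We keep the strategy of growing trees and simplify each step.
\begin{itemize}
\item We grow \emph{forests}. One short induction proves the Luczak--Winkler theorem and also handles pairs of trees, so no flow networks are needed.
\item We build $2p$-angulations by zipping up a tree of polygons. This encoding is proved from scratch, and the face to be collapsed is simply the last polygon attached.
\item We close blossoming trees from right to left, starting at a well-chosen corner. The three cases are then replaced by the single identity~\eqref{eq:key}.
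\end{itemize}
The only results we quote are the count \eqref{eq:count} of $d$-ary forests and, for Theorem~\ref{thm:tri}, the Poulalhon--Schaeffer bijection, which \cite{CS23} quotes as well.

Several ingredients are borrowed. The forest lemma follows the plan of \cite{LW04} and \cite{Fle24}, which is to couple the sizes of subtrees by means of inequalities between ratios of counts, and we claim no novelty for it. Polygon trees are a pointed, dual form of Schaeffer's Eulerian trees \cite{Sch97}, and another way to see the slice decomposition of Bouttier and Guitter \cite{BG12}. Our proof that they encode maps erases one edge at a time, in the manner of Tutte and of Albenque and Poulalhon \cite{AP15}. Closure and its description by words come from \cite{PS06}, and the encoding of blossoming trees by pairs of $4$-ary trees appears in \cite{CS23}.

Sections~\ref{sec:polygons} and~\ref{sec:blossoms} set up the two encodings. Section~\ref{sec:forests} grows forests, and Sections~\ref{sec:even} and~\ref{sec:tri} prove Theorems~\ref{thm:even} and~\ref{thm:tri}.

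\section{$2p$-angulations, polygon trees and labelled $p$-ary trees}\label{sec:polygons}

All maps are drawn on the sphere, and all contours are read in the same sense of rotation. A map is \emph{rooted} if it has a distinguished oriented edge. We write $\M^{2p}_n$ for the set of rooted maps with $n$ faces, all of degree $2p$. These maps are bipartite and have $(p-1)n+2$ vertices.

\begin{definition}
A \emph{$d$-ary tree} is either empty or a node together with an ordered list of $d$ subtrees, which are $d$-ary trees. A \emph{$k$-forest} is an ordered list of $k$ such trees, and its \emph{size} is its total number of nodes. To \emph{grow} a forest is to replace one empty tree or subtree by a single node.
\end{definition}

A \emph{height function} on a map is an integer function on its vertices, defined up to an additive constant, that changes by $\pm1$ along every edge. The contour of a face is then a cyclic word in the letters $\U$ (up) and $\D$ (down). We call a map with a height function \emph{pointed} if exactly one vertex $\delta$ has no lower neighbour. In that case every vertex has a descending path to $\delta$, so the height is the distance from $\delta$. Conversely, in a bipartite map the distance from any vertex is a height function of this kind. Pointing a $2p$-angulation therefore just means choosing one of its vertices.

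Let $S_p$ be the set of words with $p$ letters $\D$ and $p-1$ letters $\U$.

\begin{construction}\label{con:zip}
Start from a single \emph{root edge}, viewed as a flat polygon with boundary word $\U\D$. Repeat the following $n$ times: choose a boundary side $\D$ and a word $s\in S_p$, and attach a $2p$-gon along that side in such a way that $\D$ is replaced by $s$ in the boundary word. The resulting disc $P$, with the order of the attachments forgotten, is a \emph{polygon tree} of size $n$.

To \emph{zip} $P$, glue together two consecutive boundary sides reading $\U\D$, cancel them from the cyclic boundary word, and repeat until the word is empty. This is a cyclic matching of parentheses, so the order does not matter. Gluing two consecutive sides of a closed disc gives a closed disc again, except at the last step, which gives a sphere. The result $\zip(P)$ is a $2p$-angulation with a height function and a marked edge.
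\end{construction}

Each $2p$-gon carries a word of $S_p$ and offers $p$ sides $\D$ for further attachments. Polygon trees of size $n$ are thus the same as $p$-ary trees of size $n$ with nodes labelled by $S_p$, and growing the tree means attaching one more polygon.

\begin{proposition}\label{prop:zip}
For $n\geq1$, zipping is a bijection from polygon trees of size $n$ to pointed $2p$-angulations with $n$ faces and a marked unoriented edge.
\end{proposition}

\begin{proof}
Allow Construction~\ref{con:zip} to start from any polygon $Q$ with numbered sides whose word $q$ has as many $\U$'s as $\D$'s. We claim that zipping is a bijection from polygon trees of size $n$ on $Q$ to pointed maps consisting of the face $Q$ and $n$ faces of degree $2p$. The proposition is the case $q=\U\D$, with the marked edge opened into the face $Q$.

We use induction on the number of edges, $pn+|q|/2$. If $q$ is empty, the only object on either side is a single vertex, with $n=0$. Otherwise fix a factor $\U\D$ of the cyclic word $q$, and let $u$ be the vertex between its two sides. Polygon trees on $Q$ are of two kinds.
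\begin{itemize}
\item[(a)] Nothing is attached to this $\D$. The two sides are then consecutive on the boundary and may be glued first. What remains is an arbitrary polygon tree of size $n$ on the word $q$ with $\U\D$ deleted.
\item[(b)] A $2p$-gon is attached to this $\D$. Erasing the common side leaves an arbitrary polygon tree of size $n-1$ on the word $q$ with $\D$ replaced by some $s\in S_p$.
\end{itemize}
Pointed maps split in the same way. If the two sides belong to the same edge, then $u$ is a leaf, and removing it is operation (a). If they do not, erase the edge carrying the $\D$. Since $u$ keeps a lower neighbour through the side $\U$, every vertex still has a descending path to $\delta$. The edge was therefore not a bridge, and erasing it merges $Q$ with a $2p$-gon, which is operation (b). In both cases the smaller map is pointed. Conversely, putting the leaf or the edge back into any pointed map of the smaller type gives a pointed map. The claim follows by induction.
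\end{proof}

\section{Simple triangulations and contour words}\label{sec:blossoms}

Let $\STr_n$ be the set of rooted triangulations with $2n$ faces that have no loops or multiple edges.

\begin{definition}
A \emph{blossoming tree} of size $n\geq 1$ is a plane tree with $n$ nodes, each carrying two dangling half-edges called \emph{blossoms}, with one blossom distinguished as the root. We write $\BT_n$ for the set of these trees. The \emph{contour word} of such a tree has a letter $\lb$ for each blossom and a letter $\ed$ for each side of an edge.
\end{definition}

Consider a sequence of branches hanging from one corner of a node. If it is not empty, its first edge leads to a node whose two blossoms divide the branches of that node into three sequences, and the branches after the first form a fourth sequence. Such sequences are therefore in bijection with $4$-ary trees. The empty tree has the empty contour word, and a tree $T$ with subtrees $T_1,\dots,T_4$ has the word
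\[
W(T)=\ed\,W(T_1)\,\lb\,W(T_2)\,\lb\,W(T_3)\,\ed\,W(T_4).
\]
Read from its root, a blossoming tree is $\lb\,W(T)\,\lb\,W(T')$. Hence \emph{$\BT_n$ is in bijection with $2$-forests of $4$-ary trees of size $n-1$, and growing the forest inserts a pendant node}, with contour $\ed\lb\lb\ed$, into a corner.

\begin{construction}[Poulalhon, Schaeffer]\label{con:close}
Where the contour reads $\lb\ed\ed$, a \emph{local closure} extends the blossom to the far end of the second side. This cuts off a triangle and replaces $\lb\ed\ed$ by $\ed$. Occurrences of $\lb\ed\ed$ cannot overlap, so the order of local closures does not matter.

Given $t\in\BT_n$, perform local closures in its cyclic word for as long as possible. The final word has no factor $\lb\ed\ed$ and has two more $\lb$'s than $\ed$'s, so it has the form
\[
\lb(\ed\lb)^l\;(\lb\ed)^r\lb .
\]
Thus exactly two corners lie between consecutive unclosed blossoms, and we call them \emph{special}. Each is a corner of $t$ between the two blossoms of a node, because local closures never make two $\lb$'s adjacent. Join the blossoms of $\lb(\ed\lb)^l$ to a new vertex $L$ and those of $(\lb\ed)^r\lb$ to a new vertex $R$, and add a marked edge $LR$. The result is the \emph{closure} $\cl(t)$.
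\end{construction}

We use the bijection of \cite{PS06} in the form in which the root blossom is arbitrary. This is also the form used in \cite{CS23}.

\begin{proposition}[Poulalhon, Schaeffer]\label{prop:PS}
For $t\in\BT_n$, the map $\cl(t)$ is a simple triangulation with $2n$ faces. Each element of $\STr_n$ arises from exactly $2n$ pairs formed by a tree $t\in\BT_n$ and an orientation of the marked edge of $\cl(t)$.
\end{proposition}

If $L$ and $R$ are drawn at the start, the whole construction consists of local closures. Let $c$ be a corner between the two blossoms of a node $v$, and let $\lb X\lb$ be the contour word of $t$ read from $c$. Extend the first blossom to a new vertex $L$ and the last one to a new vertex $R$, and add the edge $LR$. Then $c$ lies in a triangular face, and the contour of the other face, read from $L$, is $\ed X\ed\ed$. The last two letters stand for the sides $vR$ and $RL$.

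\begin{lemma}\label{lem:linear}
The corner $c$ is special if and only if local closures reduce the linear word $X\ed\ed$ to $\ed\ed$. In that case they produce $\cl(t)$.
\end{lemma}

\begin{proof}
Let $\bar X$ be the result of all local closures within $X$. If $\bar X$ begins with $\ed\ed$, then Construction~\ref{con:close} closes the first blossom of $\lb X\lb$, so $c$ is not special. Nor does $\bar X\ed\ed$ reduce to $\ed\ed$, since its first two letters are never touched and the rest never becomes empty.

Otherwise $\lb\bar X\lb$ has no factor $\lb\ed\ed$, even cyclically. So $c$ is special and $\bar X=(\ed\lb)^l(\lb\ed)^r$. The reduction $(\ed\lb)^l(\lb\ed)^r\ed\ed\to(\ed\lb)^l\ed\ed\to\ed\ed$ joins the last $r$ blossoms to $R$ and then the first $l$ to $L$, as Construction~\ref{con:close} prescribes.
\end{proof}

\section{Growing forests}\label{sec:forests}

\begin{definition}[\cite{CS23}]\label{def:scheme}
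Let $(\A_n)_{n\geq1}$ be finite sets, equipped with a notion of collapse from $\A_{n+1}$ to $\A_n$. A \emph{growth scheme} is a family of functions $f_n:\A_{n+1}\times\A_n\to[0,1]$ such that
\begin{itemize}
\item[i)] $f_n(x',x)>0$ only if $x$ is a collapse of $x'$;
\item[ii)] $\sum_x f_n(x',x)=1$ for every $x'\in\A_{n+1}$;
\item[iii)] $\sum_{x'}f_n(x',x)=|\A_{n+1}|/|\A_n|$ for every $x\in\A_n$.
\end{itemize}
\end{definition}

To obtain a growth scheme, it suffices to couple uniform elements $\xi\in\A_n$ and $\xi'\in\A_{n+1}$ so that $\xi$ is always a collapse of $\xi'$. Indeed, $f_n(x',x)=|\A_{n+1}|\,\mathbb P(\xi'=x',\,\xi=x)$ then has all three properties. Both of our couplings come from the next lemma, whose case $k=1$ is the Luczak--Winkler theorem.

\begin{lemma}\label{lem:forest}
Let $d\geq2$, $1\leq k\leq d$ and $n\geq0$. Uniform $k$-forests of $d$-ary trees of sizes $n$ and $n+1$ can be coupled so that the second is obtained by growing the first.
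\end{lemma}

\begin{proof}
The number of $k$-forests of size $n$ is
\begin{equation}\label{eq:count}
N_k(n)=\frac{k}{dn+k}\binom{dn+k}{n}
\end{equation}
(see \cite[Section 7.5]{GKP94}). The ratio $\frac{N_{k+1}(n)}{N_k(n)}=\frac{k+1}{k}\cdot\frac{dn+k}{(d-1)n+k+1}$ increases with $n$, which means that $\rho_k(n):=N_k(n+1)/N_k(n)$ increases with $k$. Removing the top node of a tree gives $N_1(n+1)=N_d(n)$. Hence, for every $n$,
\begin{equation}\label{eq:chain}
\rho_1(n)\leq\rho_2(n)\leq\dots\leq\rho_d(n)=\rho_1(n+1).
\end{equation}

We argue by induction on $(n,k)$ in lexicographic order. The case $(0,1)$ is trivial, and removing the top node reduces the case $(n,1)$ to the case $(n-1,d)$. So let $k\geq2$. The size of the first tree in a uniform $k$-forest of size $n$ has law $\mu_n(a)=N_1(a)N_{k-1}(n-a)/N_k(n)$. By \eqref{eq:chain}, for $0\leq a\leq n$,
\[
\frac{\mu_{n+1}(a)}{\mu_n(a)}=\frac{\rho_{k-1}(n-a)}{\rho_k(n)}\leq1
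\qquad\text{and}\qquad
\frac{\mu_{n+1}(a+1)}{\mu_n(a)}=\frac{\rho_1(a)}{\rho_k(n)}\leq1.
\]
Summing the first inequality from the left and the second from the right shows that the distribution functions $G_n$ and $G_{n+1}$ of these laws interlace:
\[
G_n(a-1)\leq G_{n+1}(a)\leq G_n(a).
\]
Sample $a\sim\mu_n$ and $a'\sim\mu_{n+1}$ by inverting $G_n$ and $G_{n+1}$ at the same uniform random number. Then $a'\in\{a,a+1\}$.

If $a'=a+1$, couple the first trees using the case $(a,1)$, and complete both forests with the same independent uniform $(k-1)$-forest of size $n-a$. If $a'=a$, give both forests the same uniform first tree of size $a$, and independently couple the remaining trees using the case $(n-a,k-1)$. Each forest is uniform given the size of its first tree, and so is uniform.
\end{proof}

\section{Growing $2p$-angulations}\label{sec:even}

We recall the collapse of \cite{CS23}. Let $C$ be a simple cycle of a $2p$-angulation $M$ with exactly one face on one of its sides, and let $v$ be a vertex of $C$. The map $\coll(M,C,v)$ is obtained by erasing everything on that side and gluing the edges of $C$ in pairs, starting with the two at $v$, so that $C$ becomes a path. The root edge must not be erased, and it keeps its orientation.

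\begin{lemma}\label{lem:even}
Let $P$ be a polygon tree of size $n\geq1$, and let $P'$ be obtained from it by attaching one more polygon $F$. Then $\zip(P)=\coll(\zip(P'),C,v)$ for some $C$ and $v$.
\end{lemma}

\begin{proof}
The boundary words of $P$, $F$ and $P'$ are $\D x$, $s\U$ and $sx$, for some word $x$ and some $s\in S_p$. Begin zipping $P'$ by cancelling as much as possible within $s$ and within $x$. These words become $\D^k\U^{k-1}$ and $\D^{j-1}\U^j$ for some $j,k\geq1$. Now $F$ and $P$ are discs with boundaries $\D^k\U^k$ and $\D^j\U^j$, and they share a side at the highest vertex $v$ of both boundaries. It remains to zip the cyclic word
\[
\D^k\,\U^{k-1}\,\D^{j-1}\,\U^j .
\]
Let $i=\min(j,k)$. The factors $\U^{k-1}\D^{j-1}$ and $\U^j\D^k$ cancel $i-1$ and $i$ pairs respectively. Counting the shared side, this glues the $2i$ highest sides of $F$ to the $2i$ highest sides of $P$. The other $2|j-k|$ sides all belong to the same disc, and they are glued to each other level by level.

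Perform these last gluings first, from the bottom up. Then $F$ and $P$ are closed discs with boundary $\D^i\U^i$, and $\zip(P')$ is their union along this boundary. The boundary is thus a simple cycle $C$ with the single face $F$ on one side.

Collapsing at $v$ discards $F$ and glues the two halves of the boundary of $P$ level by level. In all, we have then cancelled within $x$ and glued $\D^j\U^j$ level by level, which is the zipping of $P$. The root edge belongs to $P$, so it is not erased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Couple uniform $p$-ary trees of sizes $n$ and $n+1$ by Lemma~\ref{lem:forest}. Give the nodes of the larger tree independent uniform labels in $S_p$, and let the smaller tree inherit them. This yields uniform polygon trees $P$ and $P'$ as in Lemma~\ref{lem:even}. Zip them, orient both root edges upwards or both downwards according to a fair coin, and forget the heights. By Proposition~\ref{prop:zip}, and because the number of vertices depends only on the number of faces, the two maps are uniform in $\M^{2p}_n$ and $\M^{2p}_{n+1}$. By Lemma~\ref{lem:even}, the first is a collapse of the second.
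\end{proof}

\section{Growing simple triangulations}\label{sec:tri}

Here the collapse of \cite{CS23} is edge contraction. If $g$ is an edge of a triangulation $\Delta$ other than the root edge, then $\coll(\Delta,g)$ is obtained by contracting $g$ and flattening each of its two adjacent triangles into a single edge. The root edge again keeps its orientation.

\begin{lemma}\label{lem:tri}
Let $t'$ be obtained from a blossoming tree $t$ by inserting a pendant node $w$. Then $\cl(t)=\coll(\cl(t'),g)$ for some edge $g$, and the marked edges of the two maps correspond.
\end{lemma}

\begin{proof}
Only one corner of $w$ lies between two blossoms, so $t'$ has a special corner $c$ that is not at $w$. Read from $c$, the contour words of $t'$ and $t$ are $\lb\,Y\,\ed\lb\lb\ed\,Z\,\lb$ and $\lb\,YZ\,\lb$ for some words $Y$ and $Z$. Add $L$ and $R$ to both trees as in Lemma~\ref{lem:linear}. By that lemma, $\cl(t')$ is obtained by reducing $Y\,\ed\lb\lb\ed\,Z\,\ed\ed$ to $\ed\ed$. Every blossom gets closed, and whether a blossom can be closed depends only on the letters to its right, so we may close the blossoms from right to left.

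First $Z\ed\ed$ is reduced to some $\ed^j$, and we make the same closures in $t$. Next come the two blossoms of $w$. Since both of them close, we have $j\geq2$, and these two closures read
\begin{equation}\label{eq:key}
\ed\lb\lb\ed\,\ed\ed\;\longrightarrow\;\ed\lb\ed\ed\;\longrightarrow\;\ed\ed .
\end{equation}
Let $u$ be the neighbour of $w$ in $t'$, and let $uy$ and $yz$ be the sides represented by the first two letters of $\ed^j$. The closures \eqref{eq:key} add the edges $wy$ and $wz$ and create the triangles $uwy$ and $wyz$ (Figure~\ref{fig}). Contracting $wy$ flattens these triangles onto $uy$ and $yz$, which gives exactly the map built so far from $t$.

In both maps the word still to be reduced is now $Y\ed^j$, so the remaining closures are the same. Hence $YZ\ed\ed$ also reduces to $\ed\ed$, and the resulting map is $\coll(\cl(t'),wy)$. By Lemma~\ref{lem:linear}, this map is $\cl(t)$. Finally, $wy$ is not the marked edge $LR$, because $w$ is a node of $t'$.
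\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt},thick]
\begin{scope}
\draw (0.4,1)--(0,0)--(1.3,0)--(2.6,0);
\draw[->] (0.4,1)--(0.7,1.5);
\draw[->] (0.4,1)--(0.95,0.85);
\node[dot,label=below:$u$] at (0,0) {};
\node[dot,label=below:$y$] at (1.3,0) {};
\node[dot,label=below:$z$] at (2.6,0) {};
\node[dot,label=left:$w$] at (0.4,1) {};
\end{scope}
\node at (3.6,0.5) {$\longrightarrow$};
\begin{scope}[xshift=4.6cm]
\fill[gray!20] (0,0)--(0.4,1)--(2.6,0)--cycle;
\draw (0.4,1)--(0,0)--(1.3,0)--(2.6,0)--cycle;
\draw[red,very thick] (0.4,1)--(1.3,0);
\node[dot,label=below:$u$] at (0,0) {};
\node[dot,label=below:$y$] at (1.3,0) {};
\node[dot,label=below:$z$] at (2.6,0) {};
\node[dot,label=left:$w$] at (0.4,1) {};
\end{scope}
\node at (8.2,0.5) {$\longrightarrow$};
\begin{scope}[xshift=9.2cm]
\draw (0,0)--(2.6,0);
\node[dot,label=below:$u$] at (0,0) {};
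\node[dot,label=below:$y$] at (1.3,0) {};
\node[dot,label=below:$z$] at (2.6,0) {};
\end{scope}
\end{tikzpicture}
\caption{Closing the two blossoms of $w$, then contracting $wy$. The unfinished face lies above the drawing.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Apply Lemma~\ref{lem:forest} with $d=4$ and $k=2$ to forests of sizes $n-1$ and $n$. By the encoding of Section~\ref{sec:blossoms}, this couples uniform trees $t\in\BT_n$ and $t'\in\BT_{n+1}$ that differ by a pendant node. Close both trees, and give their marked edges matching orientations chosen by a fair coin. By Proposition~\ref{prop:PS}, the two triangulations are uniform in $\STr_n$ and $\STr_{n+1}$. By Lemma~\ref{lem:tri}, the first is a collapse of the second.
\end{proof}

\end{document}
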